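# Sharp Invariance Principles for Discrete-Time Markov Processes under a Local Hörmander Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Markov chains that approximate a time-inhomogeneous diffusion satisfying a weak Hörmander condition of order $L$ at its starting point. A scheme of weak order $m$ converges in total variation at rate $\delta^m$ as soon as its increments have $2m+2$ moments and an absolutely continuous component. In particular, three moments give the rate $\delta^{1/2}$. When all moments are finite, the mollified densities and their derivatives converge at the exact rate $\delta^m$. For mollification at a scale $\delta^\theta$ with $m/2\le\theta<1/2$, this holds even for discrete increments. The small-time exponent in our bounds is linear in $L$, which is the optimal order. These results improve a theorem of Rey, which requires all moments and a Lebesgue lower bound, loses a factor $\delta^{-\epsilon}$ for densities, and has an exponent exponential in $L$. The proof uses an $L^2$ energy inequality in place of Malliavin calculus.

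## 1. Introduction

### 1.1. Context

A diffusion satisfying Hörmander's condition has a smooth law, however few directions are driven by the noise. A Markov chain that approximates it may have no density at all. We ask how little can be assumed on the increments of the chain if it is to converge in total variation as fast as it does against smooth test functions.

Let $\delta\in(0,1]$ and $t_k=k\delta$. Let $Z_0,Z_1,\dots$ be independent centered random vectors in $\mathbb R^N$ with identity covariance. Their laws may depend on $k$ and $\delta$. Given a smooth map $\psi:\mathbb R^d\times\mathbb R_+\times\mathbb R^N\times[0,1]\to\mathbb R^d$, with variables $(x,t,z,h)$ and $\psi(x,t,0,0)=x$, set
$$X^\delta_{t_{k+1}}=\psi(X^\delta_{t_k},t_k,\sqrt\delta Z_k,\delta),\qquad X^\delta_0=x.\tag{1.1}$$
The associated diffusion is
$$dX_t=V_0(X_t,t)\,dt+\sum_{i=1}^NV_i(X_t,t)\,dW^i_t,\qquad X_0=x,\tag{1.2}$$
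where $V_i=\partial_{z^i}\psi$ and $V_0=\partial_h\psi+\frac12\sum_i\partial_{z^i}^2\psi$ are evaluated at $z=0$, $h=0$.

This framework is that of Rey [16], which is the closest earlier work. Let $\mathcal V_L(x)>0$ measure how well the brackets of order at most $L$ span $\mathbb R^d$ at $(x,0)$. Theorem 2.2 of [16] gives
$$d_{TV}(X_T^\delta,X_T)\le \frac{C(1+|x|)^Ce^{CT}}{(\mathcal V_L(x)T)^{\eta}}\,\delta^{1/2},\tag{1.3}$$
and the rate $\delta^{1/2-\epsilon}$ for mollified densities. For schemes of weak order $m$, these rates become $\delta^m$ and $\delta^{m-\epsilon}$. The increments must have moments of all orders, and their laws must dominate a multiple of Lebesgue measure on a ball. The exponents $\eta$ produced by the proof contain the factor $13^L$.

We improve this theorem in four ways.

1. **Moments.** The rate $\delta^m$ in total variation needs only $2m+2$ moments. Thus (1.3) holds with three moments.
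2. **Regularity of the increments.** An arbitrary absolutely continuous component replaces the lower bound on a ball. For densities mollified at a scale $\delta^\theta$ with $\theta<1/2$, no regularity is needed.
3. **Densities.** The loss $\delta^{-\epsilon}$ is removed, for derivatives of every order.
4. **Small time.** The exponent $\eta$ is linear in $L$, and this order of growth is optimal.

For sums of i.i.d. variables, convergence in total variation goes back to Prokhorov [15], and the rate under three moments to Sirazhdinov and Mamatov [17]. There, two convolutions turn an absolutely continuous component into a lower bound on a ball. This device does not apply to the nonlinear recursion (1.1).

Bally and Talay [3] treat the Gaussian Euler scheme under a uniform Hörmander condition. Bally and Rey [2] treat general schemes under ellipticity and a Lebesgue lower bound. The regularization lemmas of Bally, Caramellino and Poly [1] are very general, but lose an $\epsilon$ in the rate. Parametrix methods cover elliptic and Kolmogorov-type equations with regular increments [9, 10]; see [8] for a recent development. For random walks on nilpotent Lie groups, Bénard and Breuillard [4] obtain Berry–Esseen bounds under optimal moment assumptions.

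Our argument starts from the fact that a step of the chain dissipates $L^2$ energy. Suppose that a function loses little energy over a block of steps. It is then almost transported by the dynamics, even if many consecutive increments are forced to take the same value. Doing this on $d$ short windows produces a smooth $d$-dimensional family of endpoints, so the function cannot be concentrated at high frequencies. This yields an inequality of Lasota–Yorke type [13], uniformly in $\delta$.

Several ingredients have precedents. Controlling a function in $L^2$ along composed flows goes back to Hörmander [7], and the summation along paths resembles the comparison method of [6]. Lebeau and Michel [14] use a Dirichlet form and a minorization of iterated kernels for a reversible hypoelliptic walk. DeWitt and Dolgopyat [5] prove high-frequency spectral gaps for random diffeomorphisms by a different mechanism. Obtaining non-degeneracy from a stochastic Taylor expansion follows Kusuoka and Stroock [12], and transferring it from the limit to the scheme is in the spirit of [1, 3]. The separate treatment of the early terms of the Lindeberg sum is as in [16].

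### 1.2. Organization of the paper

Section 2 contains the hypotheses, the results and examples of sharpness. Section 3 deduces the results from a short-time regularization estimate, Theorem 3.3, which is proved in Section 4. Two lemmas on flows are proved in the appendix.

### 1.3. Notations

Throughout, $T=t_n>0$ and $\mathcal V=\mathcal V_L(x)$. Constants $C$ may depend on $d,N,L,m$, on the data in the hypotheses, and on the exponents and multi-indices under discussion. They never depend on $\delta$, $T$ or $x$. We write
$$A=C(1+|x|)^C,\qquad \Lambda=\frac{Ae^{CT}}{(\mathcal V\,(T\wedge1))^{\kappa(L+1)}}.$$
All these quantities may change from line to line. **The constant $\kappa$ never depends on $L$.** The norm of $L^2(\mathbb R^d)$ is $\|\cdot\|$, and $H^j$ is the usual Sobolev space.

## 2. Main results

### 2.1. A class of Markov chains

**Hypotheses on $\psi$. Growth and Hörmander property.**

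$\mathbf A_1$. Each derivative of $\psi$ involving $z$ or $h$ at least once is bounded by $C(1+|x|+|z|)^C$, with $C$ depending on the derivative. Moreover,
$$|\nabla_x\partial_h\psi|+|\nabla_x\nabla_z\psi|+|\nabla_x\nabla_z^2\psi|\le C(1+|z|)^C.$$

For a fixed $\psi$, this is hypothesis $\mathbf A_1^\delta(+\infty)$ of [16], up to the values of the constants.

Put $[V,V']=\nabla V'\,V-\nabla V\,V'$ and $\bar V_0=V_0-\frac12\sum_{i\ge1}\nabla V_i\,V_i$. For words $\alpha$ in the letters $0,\dots,N$, define $V^{[\emptyset]}=V$, $V^{[(\alpha,j)]}=[V_j,V^{[\alpha]}]$ for $j\geq1$, and
$$V^{[(\alpha,0)]}=\partial_tV^{[\alpha]}+[\bar V_0,V^{[\alpha]}]+\tfrac12\sum_{j\ge1}[V_j,[V_j,V^{[\alpha]}]].$$
With $|\alpha|$ the length of the word, set
$$\mathcal V_L(x,t)=1\wedge\inf_{|e|=1}\sum_{i=1}^N\sum_{|\alpha|\le L}\langle V_i^{[\alpha]}(x,t),e\rangle^2 .$$

$\mathbf A_2(x,L)$. $\mathcal V_L(x):=\mathcal V_L(x,0)>0$.

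By $\mathbf A_1$, the function $\mathcal V_L$ is $A$-Lipschitz on $B(x,1)\times[0,1]$. Hence there is $r_0=\mathcal V/A\le1/2$ such that
$$\mathcal V_L(y,s)\ge\mathcal V/2\qquad\text{for }|y-x|\le r_0,\ s\le r_0.\tag{2.1}$$

**Hypotheses on the increments. Weak order and absolute continuity.** Let $\mathcal Lg=\partial_tg+V_0\cdot\nabla g+\frac12\sum_{i\ge1}\nabla^2g(V_i,V_i)$, and let $m>0$.

$\mathbf A_3(m)$. We have $\sup_k\mathbb E|Z_k|^{2m+2}\le C$. For every $k$, every smooth $g$ on $\mathbb R^d$ and every integer $0\le\ell<2m+2$,
$$\sum_{|\beta|+2j=\ell}\frac{\mathbb E[Z_k^\beta]}{\beta!\,j!}\,\partial_z^\beta\partial_h^j(g\circ\psi)(\cdot,t_k,0,0)=\begin{cases}\mathcal L^{\ell/2}g(\cdot,t_k)/(\ell/2)!&\ell\text{ even},\\0&\ell\text{ odd}.\end{cases}\tag{2.2}$$

Identity (2.2) is the usual consistency condition of weak order $m$. **It is automatic for $m\le1/2$.** It holds for $m\le1$ when the third moments vanish. In general it follows from the one-step hypothesis of [16, Remark 2.2(3)], by comparing Taylor coefficients as the step tends to zero.

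$\mathbf A_4$. There are $\varepsilon_*>0$ and a probability density $\varphi$, both independent of $k$ and $\delta$, and points $z_k^*$, such that
$$\mathbb P(Z_k\in dz)\ge\varepsilon_*\varphi(z-z_k^*)\,dz.$$

The function $\varphi$ is merely measurable. For increments with one fixed law, $\mathbf A_4$ says exactly that this law is not singular. The hypothesis of [16] is the case where $\varphi$ is uniform on a ball.

$\mathbf A_5$. For every $p$, $\sup_k\mathbb E|Z_k|^p\le C(p)$.

Hypotheses $\mathbf A_4$ and $\mathbf A_5$ are in force only where stated.

### 2.2. A regularization property

Let $G$ be an independent standard Gaussian vector in $\mathbb R^d$. For $\theta>0$, let $q_T^{\delta,\theta}(x,\cdot)$ be the density of $X_T^\delta+\delta^\theta G$.

**Theorem 2.1.** *Assume $\mathbf A_1$ and $\mathbf A_2(x,L)$. Let $p\ge0$ and $|\alpha|+|\beta|\le q$.*

**A.** *The law of $X_T$ has a density $p_T(x,y)$, smooth on $\{\mathcal V_L(\cdot)>0\}\times\mathbb R^d$. With $\kappa=\kappa(d,q)$,*
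$$|\partial_x^\alpha\partial_y^\beta p_T(x,y)|\le\Lambda(1+|y-x|)^{-p}.$$

**B.** *Assume $\mathbf A_5$, and either $\mathbf A_4$ or $\theta<1/2$. Then $q_T^{\delta,\theta}$ satisfies the same bound, with $\kappa=\kappa(d,q,\theta)$.*

Part A is [16, Corollary 2.2] with an exponent linear in $L$. For the homogeneous case see [12].

### 2.3. An invariance principle

**Theorem 2.2.** *Assume $\mathbf A_1$, $\mathbf A_2(x,L)$ and $\mathbf A_3(m)$. The following hold for all $\delta\in(0,1]$.*

**A.** *Under $\mathbf A_4$, with $\kappa=\kappa(d,m)$, every measurable $f$ with $|f|\le1$ satisfies*
$$|\mathbb Ef(X_T^\delta)-\mathbb Ef(X_T)|\le\Lambda\,\delta^m.\tag{2.3}$$
*If $\mathbf A_5$ also holds, this remains true when $|f(y)|\le(1+|y|)^p$, for any $p\ge0$.*

**B.** *Assume $\mathbf A_5$ and $\theta\ge m/2$. Assume either $\mathbf A_4$ or $\theta<1/2$. For $p\geq0$ and $|\alpha|+|\beta|\le q$, with $\kappa=\kappa(d,m,q,\theta)$,*
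$$|\partial_x^\alpha\partial_y^\beta(q_T^{\delta,\theta}-p_T)(x,y)|\le\frac{\Lambda\,\delta^m}{(1+|y-x|)^{p}}.\tag{2.4}$$

**C.** *If $m<1/2$, then without $\mathbf A_4$ or $\mathbf A_5$, and with $\kappa=\kappa(d,m)$, every convex Borel set $D$ satisfies*
$$|\mathbb P(X_T^\delta\in D)-\mathbb P(X_T\in D)|\le\Lambda\,\delta^m .$$

**Remark 2.3.** Our proof of (2.3) uses bounds on finitely many derivatives of $\psi$, but on more than the $\max(6,2L+5)$ used in [16]. We do not address the Gaussian tail bounds of [16], and we do not obtain the endpoint $m=1/2$ in part C.

**Example 2.4.** Take $d=N=1$ and $x=0$. In the first three items, $\psi=x+z$, $T=1$, $\delta=1/n$, and the $Z_k$ have one fixed law.

1. *The rate.* If $\mathbb EZ_0^3\neq0$, then $\mathbb E\sin X_1^\delta$ has exact order $\delta^{1/2}$. So (2.3) and (2.4) are sharp for $m=1/2$.

2. *The moments.* Let $m\le1$, and let $Z_0$ have a symmetric density with $\mathbb P(|Z_0|>v)\sim cv^{-s}$, where $2<s<2m+2$. Lévy's inequality gives
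$$\mathbb P(|X_1^\delta|>\log n)\ge\tfrac12\mathbb P\big(\max_{k<n}|Z_k|>\sqrt n\log n\big)\ge c'n^{1-s/2}(\log n)^{-s}.$$
This is not $O(\delta^m)$, whereas the Gaussian tail is. So the exponent $2m+2$ cannot be lowered in A or C.

3. *The regularity.* For Rademacher increments, the total variation distance equals $1$. If $\theta\ge1/2$, the Fourier transform of $q_1^{\delta,\theta}$ at $2\pi/\sqrt\delta$ is at least $e^{-2\pi^2}$, so (2.4) fails. Thus $\mathbf A_4$ cannot be dropped from A, and the threshold $\theta<1/2$ in B is exact.

4. *The dependence on $L$.* Let $L\ge2$ and $\psi=x+z\sin^Lt+h^2$, with Gaussian increments. Then $\mathcal V_L(0)=1$ and $\mathbf A_3(1)$ holds. The variable $X_T$ is a centered Gaussian, while $X_T^\delta$ is Gaussian with mean $T\delta$ and variance at most $T^{2L+1}$. Let $T\to0$ with $\delta=T^{L-1/2}$ and $T/\delta\in\mathbb N$. The probabilities of $(0,\infty)$ then differ by at least $1/3$. A bound $CT^{-\eta}\delta^m$, with $m\le1$, therefore forces $\eta\ge m(L-\frac12)$.

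## 3. A Fourier approach to smoothing properties

### 3.1. Truncation and flows

Set
$$b=m\wedge\tfrac12,\qquad a=\frac b{2m+2}\le\frac16,\qquad M=2\lceil m+1\rceil,\qquad K=\frac{10d(L+1)}b .$$
Fix $c_0\in(0,1]$ such that $|\nabla_x\psi-I|\le1/2$ whenever $|z|\le c_0$ and $h\le c_0^2$. We assume $\delta\le c_0^2$, and return to larger steps at the end of the section. Define
$$\zeta_k=\sqrt\delta Z_k\,\mathbf 1\{|\sqrt\delta Z_k|\le c_0(t_{k+1}\wedge1)^a\},\qquad\epsilon_k=\delta^{m+1}(t_{k+1}\wedge1)^{-b}\le\delta .$$
The threshold is smaller at early times, which keeps the chain near $x$. Markov's inequality gives
$$\mathbb E\big[|\sqrt\delta Z_k|^j\mathbf 1\{\zeta_k\ne\sqrt\delta Z_k\}\big]\le C\epsilon_k\quad(0\le j\le2m+2),\qquad\sum_{k<n}\epsilon_k\le(2+T)\delta^m.\tag{3.1}$$
In particular, $|\mathbb E\zeta_k|+\mathbb E|\zeta_k|^2\le C\delta$.

Put $\phi_k=\psi(\cdot,t_k,\zeta_k,\delta)$ and $\Phi_{k,l}=\phi_{l-1}\circ\dots\circ\phi_k$. Let $\Xi_{s,u}$ be the flow of (1.2). It has a version smooth in the initial point, because the coefficients are smooth and globally Lipschitz in space [11]. Write
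$$Q_{k,l}g=\mathbb E[g\circ\Phi_{k,l}],\qquad P_{k,l}g=\mathbb E[g\circ\Xi_{t_k,t_l}].$$

**Lemma 3.1.** *Let $F_{s,u}$ be $\Xi_{s,u}$, or $\Phi_{k,l}$ with $(s,u)=(t_k,t_l)$. For $p\ge2$, $\alpha\in\mathbb N^d$ and $u\le T$,*
$$\mathbb E|\partial^\alpha F_{s,u}(y)|^p+\mathbb E|\nabla F_{s,u}(y)^{-1}|^p\le Ce^{CT}(1+|y|)^C.\tag{3.2}$$
*For $u\le1$,*
$$\mathbb E\sup_{s\le u'\le u}|\partial^\alpha(F_{s,u'}-\mathrm{id})(y)|^p\le C(1+|y|)^C(u-s)\,u^{a(p-2)}.\tag{3.3}$$
*Under $\mathbf A_5$, the bound on the first term of (3.2) also holds for the untruncated chain, for all $\delta\le1$.*

### 3.2. The weak error in norms of positive and negative order

Let $\mathcal C$ be the space of smooth functions all of whose derivatives grow at most polynomially. For $c\ge0$, put $\|g\|_{0,c}=\sup_y(1+|y|)^{-c}|g(y)|$. For $j\ge1$, put
$$\|g\|_{j,c}=\sum_{|\alpha|\le j}\|\partial^\alpha g\|_{0,c},\qquad\|g\|_{-j,c}=\inf\Big\{\sum_{|\alpha|\le j}\|g_\alpha\|_{0,c}:\ g=\sum_{|\alpha|\le j}\partial^\alpha g_\alpha,\ g_\alpha\in\mathcal C\Big\}.$$

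Consider an operator $Sg=\mathbb E[\omega\cdot g\circ F]$, where $\omega$ is a random smooth function and $F$ a random local diffeomorphism. We call it *admissible* if $\omega$, $F$, all their derivatives, and $(\nabla F)^{-1}$ satisfy moment bounds of the form (3.2) for every $p$. Thus $Q_{k,l}$ and $P_{k,l}$ are admissible.

**Lemma 3.2.** *For $j\in\mathbb Z$ and $c\ge0$ there is $c'$ such that the following hold for $g\in\mathcal C$ and $k<l\le n$.*

1. *If $S$ is admissible, then $\|Sg\|_{j,c'}\le Ce^{CT}\|g\|_{j,c}$.*
2. *The operator $R_k=Q_{k,k+1}-P_{k,k+1}$ is a sum of at most $C$ operators $\epsilon_kS\partial^\alpha$, with $|\alpha|\le M$ and $S$ admissible. If $t_{k+1}\le1$, their maps $F$ satisfy $\mathbb E|F(y)-y|^p\le C(1+|y|)^Ct_{k+1}^{ap}$ for all $p\ge2$.*
3. $\|(Q_{k,l}-P_{k,l})g\|_{j-M,c'}\le Ce^{CT}\delta^m\|g\|_{j,c}$.
4. *Without (2.2), statement 3 holds with $(\delta^b,4)$ in place of $(\delta^m,M)$.*

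### 3.3. Short-time regularization

Set $\iota=0$ if $\mathbf A_4$ is assumed, and $\iota=1$ otherwise.

**Theorem 3.3.** *Assume $\mathbf A_1$, $\mathbf A_2(x,L)$ and $\mathbf A_3(m)$. Given an integer $j\ge1$ and $p,c\ge0$, there is $A$ with the following property. Let $t>0$ satisfy*
$$\delta\le t^K,\qquad t^{a/2}\le\mathcal V/A,\tag{3.4}$$
*and let $l=\lceil t/\delta\rceil$. For $g\in\mathcal C$, put*
$$\mathcal E(g)=t^p\|g\|_{0,c}+t^{-Kj}\|g\|_{-j,c}+\iota\,(\sqrt\delta/t)^j\|g\|_{j,c}.$$
*Then, for all $s\in(0,1]$,*
$$|Q_{0,l}g(x)|\le A\big(s^{-d}\mathcal E(g)+st^{-1}\|g\|_{1,c}\big).\tag{3.5}$$
*Under $\mathbf A_4$ we also have*
$$|Q_{0,l}g(x)|\le A\delta^{-d}\mathcal E(g).\tag{3.6}$$

### 3.4. Proof of the main results

Let $e_\xi(y)=e^{i\langle\xi,y\rangle}$ and $\lambda=1+|\xi|$. Then $\|e_\xi\|_{j,0}\le C\lambda^j$ for every $j\in\mathbb Z$. For negative $j$ and $|\xi|\geq1$, integrate in the direction of the largest coordinate of $\xi$.

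We shall use the Landau–Kolmogorov inequality on a ball $B$ of radius $s\le1$:
$$\|g\|_{C^j(B)}\le Cs^{-j}\|g\|_{C^0(B)}^{1/2}\|g\|_{C^{2j}(B)}^{1/2}.\tag{3.7}$$
Fix $\vartheta>0$, with $\vartheta<1/2$ if $\iota=1$. Below, $\nu>0$ is an arbitrary decay exponent, and $\kappa$ may depend on $\vartheta$ and $\nu$.

**Step 1. Oscillating functions.** Choose $\varepsilon\in(0,\frac12]$ with $\varepsilon\vartheta\le1$, and with $1+2\varepsilon\le1/(2\vartheta)$ if $\iota=1$. Set $t=\lambda^{-\varepsilon/K}$ and $l=\lceil t/\delta\rceil$. Suppose that
$$\Lambda\le\lambda\le\delta^{-\vartheta},\tag{3.8}$$
where $\Lambda\geq(A/(\mathcal V(T\wedge1)))^{2K/(a\varepsilon)}$. For $A$ large enough, (3.4) holds, $t^{a/2}\le r_0$, and $t_l\le r_0\wedge(T/2)$.

Assume that $\|g\|_{j,c}\le Ce^{CT}\lambda^{j+M}$ for every $j\in\mathbb Z$, with $c$ and $C$ depending on $j$. We have
$$t^{-K}\lambda^{-1}\le\lambda^{-1/2},\qquad \iota\sqrt\delta\,\lambda/t\le\lambda^{-\varepsilon}.$$
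By taking $j$ and $p$ large, we can therefore bound $\mathcal E(g)$ by $Ce^{CT}$ times any prescribed negative power of $\lambda$. This choice affects $A$ in (3.8), but not $\kappa$. With $s=\lambda^{-\nu-M-2}$, (3.5) gives
$$|Q_{0,l}g(x)|\le Ae^{CT}\lambda^{-\nu}.\tag{3.9}$$

**Step 2. The diffusion.** Apply Step 1 to the same $\psi$ with Gaussian increments, $m=\frac12$, $\vartheta=1$ and $g=Q_{l,n}e_\xi$. Let $\delta=T/n\to0$. By Lemma 3.2, $|\mathbb Ee_\xi(X_T)|\le Ae^{CT}\lambda^{-\nu}$ for $\lambda\ge\Lambda$. For smaller $\lambda$, use $1\le\Lambda^\nu\lambda^{-\nu}$.

The same argument applies from any initial time, since $\mathbf A_1$ is uniform in time. By (2.1), for all $\xi$,
$$|P_{k,n}e_\xi(y)|\le\Lambda\lambda^{-\nu}\qquad\text{if }|y-x|\le r_0,\ t_k\le r_0\wedge(T/2).\tag{3.10}$$

**Step 3. Comparison of characteristic functions.** We claim that
$$|(Q_{0,n}-P_{0,n})e_\xi(x)|\le\Lambda\delta^m\lambda^{-\nu}\qquad\text{for }\lambda\le\delta^{-\vartheta}.\tag{3.11}$$
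By Lemma 3.2(3), the left side is always at most $Ae^{CT}\delta^m\lambda^M$. We may thus assume (3.8). With $h_k=P_{k+1,n}e_\xi$, write
$$(Q_{0,n}-P_{0,n})e_\xi=Q_{0,l}(Q_{l,n}-P_{l,n})e_\xi+\sum_{k<l}Q_{0,k}R_kh_k .$$
By Lemma 3.2(3), estimate (3.9) applies to $g=\delta^{-m}(Q_{l,n}-P_{l,n})e_\xi$. This bounds the first term.

Now let $k<l$ and $|\alpha|\le M$. Everywhere, $|\partial^\alpha h_k(y)|\le Ce^{CT}(1+|y|)^C\lambda^M$. On $B(x,r_0)$, (3.10) and (3.7) give $|\partial^\alpha h_k|\le\Lambda\lambda^{-\nu}$.

By Lemma 3.2(2), $Q_{0,k}R_kh_k(x)$ is a sum of terms $\epsilon_k\mathbb E[\omega(Y)\,\partial^\alpha h_k(F(Y))]$, where $Y=\Phi_{0,k}(x)$ is independent of $(\omega,F)$. That lemma and (3.3) give, for every $p\ge2$,
$$\mathbb P(|F(Y)-x|\ge r_0)\le A(t^a/r_0)^p\le At^{ap/2}.$$
For $p$ large, Hölder's inequality yields $|Q_{0,k}R_kh_k(x)|\le\Lambda\epsilon_k\lambda^{-\nu}$. Summing with (3.1) proves (3.11).

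**Step 4. Densities of the truncated chain.** Let $\theta\ge m/2$, with $\theta<1/2$ if $\iota=1$, and choose $\vartheta>\theta$. Set
$$H(x,\xi)=e^{-\delta^{2\theta}|\xi|^2/2}(Q_{0,n}-P_{0,n})e_\xi(x)+\big(e^{-\delta^{2\theta}|\xi|^2/2}-1\big)P_{0,n}e_\xi(x).$$
This is the difference of the characteristic functions of $\Phi_{0,n}(x)+\delta^\theta G$ and $X_T$.

If $\lambda>\delta^{-\vartheta}$, then $\delta^\theta\lambda\ge\lambda^{1-\theta/\vartheta}$, so the Gaussian factor decays faster than any power of $\lambda$. Together with (3.10), (3.11), Lemma 3.2(3) and $\delta^{2\theta}\le\delta^m$, this gives
$$|H(x',\xi)|\le\Lambda\delta^m\lambda^{-\nu}\qquad(x'\in B(x,r_0),\ \xi\in\mathbb R^d).$$
Lemma 3.2, applied to the functions $y^{\gamma'}e_\xi(y)$, also gives for all $\alpha,\gamma$
$$|\partial_x^\alpha\partial_\xi^\gamma H(x',\xi)|\le Ae^{CT}\delta^m\lambda^{|\alpha|+M}.$$
Both bounds contain the full factor $\delta^m$, so interpolating between them loses nothing. Apply (3.7) first in $x$, and then in $\xi$ on unit balls. We obtain
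$$|\partial_x^\alpha\partial_\xi^\gamma H(x,\xi)|\le\Lambda\delta^m\lambda^{-q-d-1}\qquad(|\alpha|\le q),$$
with $\kappa$ independent of $\gamma$. Let $\bar q(x,\cdot)$ be the density of $\Phi_{0,n}(x)+\delta^\theta G$. Fourier inversion gives
$$|\partial_x^\alpha\partial_y^\beta(\bar q-p_T)(x,y)|\le\Lambda\delta^m(1+|y|)^{-p}\qquad(|\alpha|+|\beta|\le q).\tag{3.12}$$
The existence and smoothness of $p_T$, and the bound of Theorem 2.1 A, follow from the same argument applied to $P_{0,n}e_\xi$. Replacing $|y|$ by $|y-x|$ costs only a factor $A$.

**Step 5. Proof of part B.** Under $\mathbf A_5$, truncation at step $k$ requires $|Z_k|\ge c_0\delta^{-1/3}$. The event that some truncation occurs before $T$ thus has probability at most $CT\delta^{p'}$ for every $p'$. It does not depend on $x$.

Differentiate the Gaussian kernels defining $q_T^{\delta,\theta}$ and $\bar q$. Lemma 3.1 and the Cauchy–Schwarz inequality give
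$$|\partial_x^\alpha\partial_y^\beta(q_T^{\delta,\theta}-\bar q)(x,y)|\le Ae^{CT}\delta^{p'/2-\theta(d+q)}(1+|y|)^{-p}.$$
With (3.12), this proves (2.4). Taking $m=2\theta\wedge\frac12$ gives Theorem 2.1 B.

**Step 6. Proof of part A.** It suffices to consider $f\in C_c^\infty$ with $\|f\|_{0,c}\le1$, where $c=0$ or $c=p$. Take $\theta=m+d+1$ and $\tilde f=\mathbb Ef(\cdot+\delta^\theta G)$. Since
$$\tilde f-f=\delta^\theta\operatorname{div}\int_0^1\mathbb E[G\,f(\cdot+s\delta^\theta G)]\,ds,$$
we have $\|\tilde f-f\|_{-1,c}\le C\delta^\theta$. Also $\|\tilde f-f\|_{0,c}\le C$. We claim that
$$|Q_{0,n}(\tilde f-f)(x)|\le\Lambda\delta^m.$$
Put $t=\delta^{1/K}$. If $t^{a/2}>\mathcal V(T\wedge1)/A$, then $1\le\Lambda\delta^m$, and the claim follows from (3.2). Otherwise apply (3.6) to $g=Q_{l,n}(\tilde f-f)$, with $j=1$ and with $K(m+d)$ as the exponent of $t$. By Lemma 3.2(1), $\mathcal E(g)\le Ce^{CT}\delta^{m+d}$, which proves the claim.

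By (3.12), $|Q_{0,n}\tilde f(x)-\mathbb Ef(X_T)|\le\Lambda\delta^m$. It remains to remove the truncation. For bounded $f$, this costs $C(2+T)\delta^m$ by (3.1). Under $\mathbf A_5$, argue as in Step 5.

**Step 7. Proof of part C.** Choose $\theta\in(m,\frac12)$. By (3.12) and (3.1), $d_{TV}(X_T^\delta+\delta^\theta G,X_T)\le\Lambda\delta^m$. Also $\mathbb P(\delta^\theta|G|>\delta^m)\le C\delta^m$. The error on $D$ is therefore at most
$$\Lambda\delta^m+\mathbb P(\operatorname{dist}(X_T,\partial D)\le\delta^m).$$
For convex $D$, the $\delta^m$-neighborhood of $\partial D$ has volume at most $C\delta^m$ in each unit cube. Summing over cubes with Theorem 2.1 A proves part C.

Finally, if $\delta>c_0^2$, all the assertions follow directly from Theorem 2.1 A and the moment bounds of Lemma 3.1. $\square$

## 4. Non-degeneracy and energy estimates

This section proves Theorem 3.3.

### 4.1. Preliminaries

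Let $\chi$ be a smooth cutoff, equal to $1$ on $B(x,1)$ and supported in $B(x,2)$. **In this section $\psi(y,\cdot)$ is replaced by $y+\chi(y)(\psi(y,\cdot)-y)$.** We keep the same variables $\zeta_k$ and the same notation for flows and operators. The original operator is written $Q^\circ$. All times are at most $2t$.

By enlarging the constant in (3.4), we may assume that $At^{a/2}/\mathcal V$ is as small as needed, for each of the finitely many quantities $A$ below.

For $|z|\le1$, every derivative of $\psi-y$ is now bounded by some $A$. Hence $|\nabla\phi_k-I|\le At^a\le\frac12$, and $\phi_k$ is a diffeomorphism equal to the identity outside $B(x,2)$. The proofs of Lemma 3.1 and Lemma 3.2(1),(4) give constants that are polynomial in these derivative bounds, apart from Gronwall factors $e^{At}\le e$. These statements therefore hold here with constants $A$.

The Jacobian determinant of $\psi(\cdot,t_k,z,h)^{-1}$ equals $1$ at $(z,h)=0$. In the relevant range, its first two derivatives in $(z,h)$ are bounded by $A$. Since $|\mathbb E\zeta_k|+\mathbb E|\zeta_k|^2\le C\delta$, we get $\mathbb E\det\nabla(\phi_k^{-1})\le1+A\delta$. By a change of variables,
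$$\int Q_{k,k'}g\le e^{A(t_{k'}-t_k)}\int g\qquad(g\ge0).\tag{4.1}$$

We use the scales
$$r=t^{a/2},\qquad n_0=\lceil t^2/\delta\rceil,\qquad\tau=n_0\delta\in[t^2,2t^2],\qquad\sigma=t^{3d(L+1)},$$
and the ball $B'=B(x,r/2)$. By (3.4),
$$r\le r_0,\qquad\delta^b\le\tau^{5(L+1)},\qquad\sqrt\delta\le\sigma^2.$$

**Lemma 4.1.** *There is $c_1=c_1(N,L)>0$ with the following property. Let $y\in B(x,r)$ and $|e|=1$. Let $(\hat k,i)$ be uniform on $\{k,\dots,k+n_0-1\}\times\{1,\dots,N\}$ and independent of the noise. Then*
$$\mathbb P\Big(\big|\langle e,\nabla\Phi_{k,\hat k}(y)^{-1}V_i(\Phi_{k,\hat k}(y),t_{\hat k})\rangle\big|\ge2\tau^{L+1}\Big)\ge c_1 .$$

*Proof.* In this proof $c,c'>0$ depend only on $N$ and $L$. By (2.1), $|\langle e,V_i^{[\alpha]}(y,t_k)\rangle|\ge c\sqrt{\mathcal V}$ for some $i$ and some word with $|\alpha|\le L$. We fix this $i$, at the cost of a factor $1/N$.

**Step 1. The diffusion.** Restart $W$ at time $t_k$, let $W_s^0=s$, and put
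$$Y_s^\alpha=\langle e,\nabla\Xi_{t_k,t_k+s}(y)^{-1}V_i^{[\alpha]}(\Xi_{t_k,t_k+s}(y),t_k+s)\rangle .$$
Itô's formula gives $dY^\alpha=\sum_{j=0}^NY^{(\alpha,j)}dW^j$. Define $I_\emptyset=1$ and $I_{(j,\alpha)}(s)=\int_0^sI_\alpha\,dW^j$. Iterating, for $s\le\tau$,
$$Y_s^\emptyset=\sum_{|\alpha|\le2L}Y_0^\alpha I_\alpha(s)+\mathcal R_s,\qquad\mathbb E\mathcal R_s^2\le A\tau^{2L+1}.\tag{4.2}$$

The continuous processes $I_\alpha$ are linearly independent in $L^2([0,1]\times\Omega)$. Indeed, a vanishing combination has zero constant term. By uniqueness of the semimartingale decomposition, each of its $N+1$ integrands vanishes, and we conclude by induction on the length.

On the span of $\{I_\alpha:|\alpha|\le2L\}$, the $L^2$ norm, the $L^4$ norm and the largest modulus of a coefficient are therefore equivalent. Let $\upsilon$ be independent and uniform on $[0,1]$. The Paley–Zygmund inequality gives
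$$\mathbb P\Big(\Big|\sum c_\alpha I_\alpha(\upsilon)\Big|\ge c\max|c_\alpha|\Big)\ge c.$$

Brownian scaling multiplies $I_\alpha$ by a power of $\tau$ with exponent at most $|\alpha|$. So at $s=\tau\upsilon$, the sum in (4.2) has modulus at least $c'\sqrt{\mathcal V}\tau^L$ with probability at least $c$. Rounding $s$ down to the grid changes $Y^\emptyset_s$ by at most $A\delta\le A\tau^{2L+1}$ in mean square. Since $A\tau/\mathcal V$ is small, Chebyshev's inequality gives
$$\mathbb P\big(|Y^\emptyset_{t_{\hat k}-t_k}|\ge3\tau^{L+1}\big)\ge c/2.$$

**Step 2. The chain.** Let $\chi_1(J)\in[0,1]$ be smooth, equal to $1$ for $|J-I|\le\frac14$ and to $0$ for $|J-I|\ge\frac12$. The update
$$(y,J)\mapsto\big(\psi,\ J+\chi_1(J)(\nabla_y\psi-I)J\big)$$
is a scheme of the same localized type on $\mathbb R^{d+d^2}$. Start it at $(y,I)$ at time $t_k$. By (3.3), outside events of probability $A\tau$, it equals $(\Phi,\nabla\Phi)$ and its limiting diffusion equals $(\Xi,\nabla\Xi)$ during a time $\tau$.

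Let $\chi_2:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-2,2]$ and to $1$ outside $(-3,3)$. Conditionally on $\hat k$, apply Lemma 3.2(4) to
$$g(y,J)=\chi_1(J)\,\chi_2\big(\tau^{-L-1}\langle e,J^{-1}V_i(y,t_{\hat k})\rangle\big).$$
The resulting error is at most $A\delta^b\tau^{-4(L+1)}\le A\tau$. For the fixed $i$, the required probability is thus at least $c/2-A\tau\ge c/4$. $\square$

### 4.2. Controlled windows

We first fix a density $\varphi$, bounded and compactly supported in an open cube $\mathcal Q\subset\mathbb R^N$, and bounded points $z_k^*$.

Under $\mathbf A_4$, truncate and renormalize the given $\varphi$, and decrease $\varepsilon_*$. The bound $\mathbb E|Z_k|^2=N$ forces $|z_k^*|\le C$.

Without $\mathbf A_4$, we use constants $c_2,R>0$ such that
$$\mathbb P(|Z_k|\le R,\ \langle Z_k,e\rangle\ge c_2)\ge c_2\qquad\text{for all }k\text{ and }|e|=1.\tag{4.3}$$
To find them, note that $\langle Z_k,e\rangle$ has variance $1$ and a bounded moment of order $2m+2$. By Hölder's inequality and centering, its positive part has mean at least $1/C$. The Paley–Zygmund and Chebyshev inequalities give (4.3). In this case we set $z_k^*=0$ and take $\varphi$ smooth and supported in $B(0,c_2/2)$.

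In both cases $\delta$ is so small that the truncation does not affect the values of $Z_k$ in $z_k^*+\mathcal Q$, or those in (4.3).

A *block* is an interval of steps $[k_0,k_{d+1})$ of length $2dn_0$. Let $w\ge1$ be an integer with
$$\rho:=w\sqrt\delta\le\sigma^2.$$
Then $w^2\le n_0$. For $\ell=1,\dots,d$, put $k'_\ell=k_0+2(\ell-1)n_0$. Choose $k_\ell$ uniformly in $[k'_\ell,k'_\ell+n_0)$ and $i_\ell$ uniformly in $\{1,\dots,N\}$, independently of each other and of the noise.

The *windows* are the disjoint intervals $[k_\ell,k_\ell+w)$. The flows between them are
$$S_0=\Phi_{k_0,k_1},\qquad S_\ell=\Phi_{k_\ell+w,k_{\ell+1}}.$$
For $U=(U_1,\dots,U_d)\in\mathcal Q^d$, let $\Gamma_\ell$ be the flow across the $\ell$-th window when each $\zeta_k$ is replaced by $\sqrt\delta(z_k^*+U_\ell)$. Define
$$\Phi^U=S_d\circ\Gamma_d\circ S_{d-1}\circ\dots\circ\Gamma_1\circ S_0 .$$

Each of the $w$ factors of $\Gamma_\ell$ equals $\mathrm{id}+O(A\sqrt\delta)$ in $C^2$. Its derivative in $U_\ell^i$ equals $\sqrt\delta V_i(\cdot,t_k)+O(A\delta)$ in $C^1$. Its second derivatives in $U_\ell$ are $O(A\delta)$. Since $w\delta\le\rho^2$, the chain rule gives
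$$\|\Gamma_\ell-\mathrm{id}\|_{C^2}+\|\nabla_U\Gamma_\ell\|_{C^1}\le A\rho,\qquad|\partial_{U_\ell^i}\Gamma_\ell-\rho V_i(\cdot,t_{k_\ell})|+|\nabla_U^2\Gamma_\ell|\le A\rho^2.\tag{4.4}$$

By (3.3) with $p=2$ and the Sobolev embedding on $B(x,2)$, every flow inside the block satisfies
$$\mathbb P(\|\Phi_{k,k'}-\mathrm{id}\|_{C^2}>\sqrt t)\le A\tau/t\le At.\tag{4.5}$$
Let $\mathcal G$ be the event that $\|S_\ell-\mathrm{id}\|_{C^2}\le\sqrt t$ for all $\ell$. On $\mathcal G$, any composition $F$ of the $S_\ell$ with whole or partial controlled windows is within $C\sqrt t$ of the identity in $C^2$. In particular,
$$\|g\circ F\|\le2\|g\|\qquad\text{on }\mathcal G.\tag{4.6}$$

**Lemma 4.2.** *Put $c_3=c_1^d/2$ and $u=(U_1^{i_1},\dots,U_d^{i_d})$. For each $y\in B'$ there is an event $E_y\subset\mathcal G$, determined measurably by $y$ and the $k_\ell,i_\ell,S_\ell$, such that $\mathbb P(E_y)\ge c_3$. On $E_y$, the map $u\mapsto\Phi^U(y)$ is injective for every value of the other coordinates of $U$, and*
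$$|(\nabla_u\Phi^U(y))^{-1}|+|\nabla_u[(\nabla_u\Phi^U(y))^{-1}]|\le C\rho^{-2}\qquad(U\in\mathcal Q^d).\tag{4.7}$$

*Proof.* Put $\Sigma_\ell=S_{\ell-1}\circ\dots\circ S_0$ and
$$v_\ell=\nabla\Sigma_\ell(y)^{-1}V_{i_\ell}(\Sigma_\ell(y),t_{k_\ell}).$$
Let $D_\ell$ be the event that each of $v_1,\dots,v_\ell$ is at distance at least $\tau^{L+1}$ from the span of its predecessors.

Condition on the noise before $k'_\ell$ and on the choices made for the earlier windows. This determines $v_1,\dots,v_{\ell-1}$ and the map $\Sigma'$ defined by $\Sigma_\ell=\Phi_{k'_\ell,k_\ell}\circ\Sigma'$. By (4.5), outside an event of probability $At$, we have $\Sigma'(y)\in B(x,r)$ and $|\nabla\Sigma'(y)|\le2$.

Choose a unit vector $e$ orthogonal to $v_1,\dots,v_{\ell-1}$. Apply Lemma 4.1 at $\Sigma'(y)$, in the direction of $\nabla\Sigma'(y)^{-\top}e$, a vector of length at least $\frac12$. This gives $\mathbb P(D_\ell)\ge c_1(\mathbb P(D_{\ell-1})-At)$. Hence $E_y=D_d\cap\mathcal G$ has probability at least $c_3$.

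On $E_y$ we have $|\det(v_1,\dots,v_d)|\ge\tau^{d(L+1)}$ and $|v_\ell|\le A$. The matrix $H=\nabla\Sigma_{d+1}(y)(v_1,\dots,v_d)$ thus satisfies $|H^{-1}|\le At^{-2d(L+1)}\le1/\sigma$. By (4.4) and the chain rule,
$$\nabla_u\Phi^U(y)=\rho H+O(A\rho^2)=\rho H(I+O(A\sigma)),\qquad\nabla_u^2\Phi^U(y)=O(A\rho^2).$$
Injectivity follows because the cube is convex and $A\sigma$ is small. The two terms of (4.7) are at most $2/(\rho\sigma)$ and $A/\sigma^2$, and both are at most $C\rho^{-2}$. $\square$

### 4.3. Contraction of high frequencies

**Proposition 4.3.** *There is $\gamma<1$, independent of $x$, $t$ and $\delta$, such that for every block, every $f\in C_c^\infty$ and every $j\ge1$,*
$$\|Q_{k_0,k_{d+1}}f\|\le\gamma\|f\|+\|Q_{k_0,k_{d+1}}f\|_{L^2(\mathbb R^d\setminus B')}+\mathcal R(f),$$
*where $\mathcal R(f)=C\sigma^{-4j}\|f\|_{H^{-j}}+\iota A\delta^{j/2}\|f\|_{H^j}$.*

*Proof.* Take $w=\lfloor\sigma^2/\sqrt\delta\rfloor$, so that $\sigma^2/2\le\rho\le\sigma^2$. Let $U$ be independent of everything else, with density $\varphi^{\otimes d}$. Put $f_k=Q_{k,k_{d+1}}f$.

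**Step 1. Dissipation.** For $k\le k'$ we have $f_k=\mathbb E[f_{k'}\circ\Phi_{k,k'}]$. By (4.1),
$$\mathbb E\|f_{k'}\circ\Phi_{k,k'}-f_k\|^2=\mathbb E\|f_{k'}\circ\Phi_{k,k'}\|^2-\|f_k\|^2\le\|f_{k'}\|^2-\|f_k\|^2+A(t_{k'}-t_k)\|f\|^2 .$$
Any family of disjoint intervals $[k,k')$ in the block can be completed to a partition. Telescoping then gives
$$\sum_{[k,k')}\mathbb E\|f_{k'}\circ\Phi_{k,k'}-f_k\|^2\le\mathcal D:=(1+A\tau)\|f\|^2-\|f_{k_0}\|^2.\tag{4.8}$$

**Step 2. The cost of controlling the windows.** We show that
$$\mathbb E\big[\mathbf 1_{\mathcal G}\|f\circ\Phi^U-f_{k_0}\|^2\big]\le C\mathcal D+\iota A\delta\|f\|_{H^1}^2.\tag{4.9}$$

Consider first any replacement of the $\zeta_k$ in the windows by $\sqrt\delta z_k$, where $|z_k|\le C$. Suppose that, given the positions of the windows, the law of each $\sqrt\delta z_k$ is at most $C$ times the law of $\zeta_k$. The joint law of the $z_k$ is arbitrary. Let $\Phi^\sharp$ be the resulting flow, and define the deterministic function
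$$e_k(\zeta)=\|f_{k+1}\circ\psi(\cdot,t_k,\zeta,\delta)-f_k\|.$$
Telescope along $\Phi^\sharp$ and use (4.6), which also holds for these windows. On $\mathcal G$,
$$\|f\circ\Phi^\sharp-f_{k_0}\|\le2\sum_{[k,k')}\|f_{k'}\circ\Phi_{k,k'}-f_k\|+2\sum_{k\text{ in a window}}e_k(\sqrt\delta z_k),$$
where the first sum runs over the $d+1$ intervals outside the windows.

By (4.8), the first sum has mean square at most $C\mathcal D$. The second has $dw$ terms, and a given step lies in a window with probability at most $w/n_0$. Its mean square is therefore at most
$$Cw\cdot\frac w{n_0}\sum_k\mathbb Ee_k(\zeta_k)^2\le C\mathcal D.$$
Under $\mathbf A_4$, the choice $z_k=z_k^*+U_\ell$ is allowed. It gives $\Phi^\sharp=\Phi^U$ and proves (4.9).

Without $\mathbf A_4$, we choose the $z_k$ successively so that their average follows $U_\ell$. In the $\ell$-th window, put $s_k=\sum_{k_\ell\le i<k}(z_i-U_\ell)$. Draw $z_k$ from the law of $Z_k$ conditioned on
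$$|z|\le R,\qquad\langle z,s_k\rangle\le-c_2|s_k|.$$
This is allowed by (4.3). Since $|U_\ell|\le c_2/2$,
$$|s_{k+1}|^2\le|s_k|^2-c_2|s_k|+(R+c_2)^2,$$
so $|s_k|\le C$.

Let $y_k$ and $y'_k$ start from the same point at step $k_\ell$, and be driven by $z_k$ and by $U_\ell$ respectively. Put
$$\Delta_k=y_k-y_k'-\sqrt\delta\sum_is_k^iV_i(y_k,t_k).$$
A Taylor expansion of one step gives $|\Delta_{k+1}|\le(1+A\sqrt\delta)|\Delta_k|+A\delta$. Thus $|\Delta_k|\le Aw\delta$ and $|y_k-y'_k|\le A\sqrt\delta$ throughout the window.

It follows that $\|\Phi^\sharp-\Phi^U\|_\infty\le A\sqrt\delta$ on $\mathcal G$. Convex combinations of these two maps are $C^1$-close to the identity, so they satisfy (4.6). Hence $\|f\circ\Phi^\sharp-f\circ\Phi^U\|\le A\sqrt\delta\|\nabla f\|$, and (4.9) follows.

**Step 3. Averaging over the control.** For $y\in B'$, put $\mathcal Tf(y)=\mathbb E[\mathbf 1_{E_y}f(\Phi^U(y))]$. Then
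$$\mathbb P(E_y)f_{k_0}(y)=\mathcal Tf(y)-\mathbb E[\mathbf 1_{E_y}(f\circ\Phi^U-f_{k_0})(y)].$$
Lemma 4.2 and (4.9) give
$$c_3\|f_{k_0}\|_{L^2(B')}\le\|\mathcal Tf\|_{L^2(B')}+C\sqrt{\mathcal D}+\iota A\sqrt\delta\|f\|_{H^1}.\tag{4.10}$$

Let $\varepsilon=c_3/12$. Choose $\tilde\varphi\in C_c^\infty(\mathcal Q^d)$ within $\varepsilon$ of $\varphi^{\otimes d}$ in $L^1$. This choice does not depend on $x$, $t$ or $\delta$, which is why $\varphi$ may be rough. By (4.6), replacing $\varphi^{\otimes d}$ by $\tilde\varphi$ changes $\mathcal Tf$ by at most $2\varepsilon\|f\|$ in $L^2(B')$.

Write $f=F_0+\operatorname{div}F$, with $F_0=(1-\Delta)^{-1}f$ and $F=-\nabla F_0$. Then $\|F_0\|^2+\|F\|^2=\|f\|_{H^{-1}}^2$. On $E_y$,
$$(\operatorname{div}F)(\Phi^U(y))=\operatorname{tr}\big(\nabla_u[F(\Phi^U(y))]\,(\nabla_u\Phi^U(y))^{-1}\big).$$
Integrate by parts in $u$ against $\tilde\varphi$. By (4.7), the modified $\mathcal Tf(y)$ is bounded by
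$$C\rho^{-2}\,\mathbb E\Big[\mathbf 1_{\mathcal G}\int_{\mathcal Q^d}(|F_0|+|F|)(\Phi^U(y))\,dU\Big].$$
Minkowski's inequality and (4.6) now yield
$$\|\mathcal Tf\|_{L^2(B')}\le2\varepsilon\|f\|+C\sigma^{-4}\|f\|_{H^{-1}}.\tag{4.11}$$

**Step 4. Absorption.** For $s>0$, Plancherel's theorem gives $s\|f\|_{H^{\pm1}}\le\varepsilon\|f\|+\varepsilon^{1-j}s^j\|f\|_{H^{\pm j}}$. So (4.10) and (4.11) imply
$$\|f_{k_0}\|_{L^2(B')}\le\tfrac13\|f\|+C\sqrt{\mathcal D}+\mathcal R(f).$$
Squaring gives $\|f_{k_0}\|^2_{L^2(B')}\le\frac13\|f\|^2+C_1\mathcal D+3\mathcal R(f)^2$. Insert the definition of $\mathcal D$ and use $C_1A\tau\le\frac16$:
$$(1+C_1)\|f_{k_0}\|^2\le(\tfrac12+C_1)\|f\|^2+\|f_{k_0}\|^2_{L^2(\mathbb R^d\setminus B')}+3\mathcal R(f)^2 .$$
The proposition follows, with $\gamma^2=(\frac12+C_1)/(1+C_1)$. $\square$

### 4.4. Proof of Theorem 3.3

**Step 1. Localization of $g$.** Since $t^a/r=t^{a/2}$, estimate (3.3) gives, for every $p'$ and uniformly in $k$ and $y$,
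$$\mathbb P\Big(\max_{k\le k'\le l}|\Phi_{k,k'}(y)-y|\ge r/8\Big)\le At^{p'}.\tag{4.12}$$
Let $\chi_r$ be a cutoff at scale $r$, equal to $1$ on $B(x,r/8)$ and supported in $B(x,r/4)$. Put $f_k=Q_{k,l}(\chi_rg)$. The original and the localized chains from $x$ agree until they leave $B(x,1)$. By (4.12), (3.2) and the Cauchy–Schwarz inequality,
$$|Q^\circ_{0,l}g(x)-f_0(x)|\le At^p\|g\|_{0,c}.$$
It remains to bound $f_0(x)$.

**Step 2. The $L^2$ bound.** Each $f_k$ is supported in $B(x,2)$. By Lemma 3.2(1), the Leibniz rule and (4.12),
$$\|f_k\|_{H^{\pm j}}\le Ar^{-j}\|g\|_{\pm j,c},\qquad\|f_k\|_{L^2(\mathbb R^d\setminus B')}\le At^p\|g\|_{0,c}.$$
As $r\geq t$ and $\sigma^{-4}r^{-1}\le t^{-K}$, we get $\mathcal R(f_k)\le A\mathcal E(g)$.

If $t_k\le t/2$, the interval $[k,l)$ contains at least $1/(Ct)$ consecutive blocks. Apply Proposition 4.3 on each of them, and (4.1) on the remaining steps. Summing the geometric series gives
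$$\|f_k\|\le A\gamma^{1/(Ct)}\|g\|_{0,c}+A\mathcal E(g)\le A\mathcal E(g)\qquad(t_k\le t/2).\tag{4.13}$$
Averaging over $B(x,s)$ gives $|f_0(x)|\le Cs^{-d/2}\|f_0\|+s\|\nabla f_0\|_\infty$. Also $\|\nabla f_0\|_\infty\le Ar^{-1}\|g\|_{1,c}$. This proves (3.5).

**Step 3. A bounded component of the law.** Assume $\mathbf A_4$. Fill $[0,t/2]$ with as many consecutive blocks as possible. Their number lies between $1/(Ct)$ and $1/t$. Let $k$ be the end of the last block, and let $Q^{(i)}$ be the transition kernel of block $i$.

Apply Section 4.2 to block $i$, now with $w=1$, and define
$$\mathcal S_i(y,\cdot)=\varepsilon_*^d\,\mathbf 1_{B'}(y)\,\mathbb P(E_y,\ \Phi^U(y)\in\cdot\,).$$
Given the positions of the windows, the $d$ replaced increments are independent of one another and of the $S_\ell$. Hence $\mathbf A_4$ gives $\mathcal S_i\le Q^{(i)}$. For $y\in B'$, the mass of $\mathcal S_i(y,\cdot)$ is at least $\varepsilon_*^dc_3$. Its density is at most $C\delta^{-d}$, by the change of variables $u\mapsto\Phi^U(y)$ and (4.7) with $\rho^2=\delta$.

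Let $\mu_0=0$, let $\mu'_0$ be the unit mass at $x$, and set
$$\mu_{i+1}=\mu_iQ^{(i)}+\mu_i'\mathcal S_i,\qquad\mu'_{i+1}=\mu'_i(Q^{(i)}-\mathcal S_i).$$
These measures are nonnegative, and $\mu_i+\mu_i'$ is the law of the chain after $i$ blocks. By (4.12),
$$\mu'_{i+1}(\mathbb R^d)\le(1-\varepsilon_*^dc_3)\,\mu_i'(\mathbb R^d)+At^p.$$
The final measure $\mu'$ therefore has mass at most $At^p$. By (4.1), the final measure $\mu$ has density at most $Ct^{-1}\delta^{-d}\le C\delta^{-2d}$. Its mass is at most $1$, so this density has $L^2$ norm at most $C\delta^{-d}$. Consequently,
$$|f_0(x)|=\Big|\int f_k\,d(\mu+\mu')\Big|\le C\delta^{-d}\|f_k\|+At^p\|g\|_{0,c}.$$
With (4.13), this proves (3.6). $\square$

## Appendix A. Proof of technical lemmas

### A.1. Proof of Lemma 3.1

By Taylor's formula,
$$\phi_i(y)=y+\sum_j\zeta_i^jV_j(y,t_i)+(|\zeta_i|^2+\delta)B_i(y).$$
Since $|\zeta_i|\le1$, hypothesis $\mathbf A_1$ gives deterministic bounds on $V_j$ and $B_i$: they have linear growth, bounded gradients, and higher derivatives of polynomial growth.

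Let $Y_i$ be one of $\Phi_{k,i}(y)$, $\nabla\Phi_{k,i}(y)^{-1}$, or $\partial^\alpha\Phi_{k,i}(y)$ with $\alpha\neq0$. Put $D_i=Y_{i+1}-Y_i$. The chain rule, and the Neumann series for $(\nabla\phi_i)^{-1}$, give
$$|D_i|\le C(|\zeta_i|+\delta)(|Y_i|+\Pi_i),\qquad|\mathbb E[D_i\mid\zeta_0,\dots,\zeta_{i-1}]|\le C\delta(|Y_i|+\Pi_i).$$
In the first two cases $\Pi_i=1$. In the third, $\Pi_i$ is a polynomial in $|\Phi_{k,i}(y)|$ and in the norms of the derivatives of order less than $|\alpha|$.

We have $\mathbb E|\zeta_i|^p\le C\delta$ and
$$|Y+D|^p\le|Y|^p+p|Y|^{p-2}\langle Y,D\rangle+C(|Y|^{p-2}|D|^2+|D|^p).$$
Hence $\mathbb E|Y_{i+1}|^p\le(1+C\delta)\mathbb E|Y_i|^p+C\delta\,\mathbb E\Pi_i^p$. Gronwall's lemma and induction on $|\alpha|$ give (3.2).

For $u\le1$, the Burkholder–Rosenthal inequality gives
$$\mathbb E\max_{k\le i\le l}|Y_i-Y_k|^p\le C\Big((u-s)^{p/2}+\sum_{k\le i<l}\mathbb E(|\zeta_i|+\delta)^p\Big)\max_i\mathbb E(|Y_i|+\Pi_i)^p.$$
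Since $\mathbb E(|\zeta_i|+\delta)^p\le C\delta u^{a(p-2)}$, this proves (3.3).

For the untruncated chain, the bounds on $B_i$ acquire a factor $(1+|Z_i|)^C$. Under $\mathbf A_5$, the same moment recursion then holds for the flow and its derivatives.

For the diffusion, the corresponding processes $Y$ solve Itô equations whose coefficients are bounded by $C(|Y|+\Pi)$. Itô's formula, Gronwall's lemma and the Burkholder–Davis–Gundy inequality give both estimates. $\square$

### A.2. Proof of Lemma 3.2

**1.** For $j\ge0$, differentiate under the expectation and use Hölder's inequality. For $j<0$, put $J=(\nabla F)^{-1}$ and use
$$\omega\cdot(\partial_ig)\circ F=\sum_{i'}\Big(\partial_{i'}(\omega J_{i'i}\cdot g\circ F)-\partial_{i'}(\omega J_{i'i})\cdot g\circ F\Big).$$
The new weights are again admissible. By iteration, $S\partial^\alpha$ is a finite sum of operators $\partial^\beta S'$, with $|\beta|\le|\alpha|$ and $S'$ admissible. The claim follows from the case $j=0$.

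**2.** Let $\ell_0=\lceil2m+2\rceil\le M$. Apply Taylor's formula, with integral remainder of order $\ell_0$, to
$$s\in[0,1]\mapsto g(\psi(y,t_k,s\zeta_k,s^2\delta)),$$
and take expectations.

In the polynomial part, replace $\mathbb E\zeta_k^\beta$ by $\delta^{|\beta|/2}\mathbb EZ_k^\beta$. By (3.1), the error is $\epsilon_k$ times a differential operator of the required form, with $F=\mathrm{id}$. By (2.2), what remains of the polynomial part is
$$\sum_{i<M/2}\frac{\delta^i}{i!}\mathcal L^ig(y,t_k).\tag{A.1}$$

The remainder involves derivatives of $g$ of order at most $\ell_0$, composed with $F=\psi(\cdot,t_k,s\zeta_k,s^2\delta)$. Their coefficients, and all the $y$-derivatives of these, are bounded by $C(|\zeta_k|+\sqrt\delta)^{\ell_0}(1+|y|)^C$. The weight $(|\zeta_k|+\sqrt\delta)^{\ell_0}$ has mean at most $C\delta^{m+1}\le C\epsilon_k$. Reweight the law of $\zeta_k$ by it and normalize. Since $|\nabla F-I|\le\frac12$ and the bounds on $F$ are deterministic, the remainder has the required form. Moreover, $|F(y)-y|\le Ct_{k+1}^a(1+|y|)$.

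For the diffusion, iterating Itô's formula shows that $P_{k,k+1}g(y)$ equals (A.1) plus
$$\int_{t_k}^{t_{k+1}}\frac{(t_{k+1}-u)^{M/2-1}}{(M/2-1)!}\,\mathbb E\big[\mathcal L^{M/2}g(\Xi_{t_k,u}(y),u)\big]\,du .$$
This has the required form by Lemma 3.1, because $\delta^{M/2}\le\epsilon_k$. The terms (A.1) cancel in $R_k$.

**3.** Write $Q_{k,l}-P_{k,l}=\sum_{k\le i<l}Q_{k,i}R_iP_{i+1,l}$. Apply statements 1 and 2, the bound (3.1), and the inequality $\|\partial^\alpha g\|_{j-M,c}\le\|g\|_{j,c}$ for $|\alpha|\le M$.

**4.** Repeat the argument with $\ell_0=3$ and $M=4$. Only the cases $\ell\le2$ of (2.2) are needed, and they are automatic. The weight $\epsilon_k$ becomes $\epsilon_k+\delta^{1+b}$, whose sum over $k<n$ is at most $C(1+T)\delta^b$. $\square$
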